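\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,txfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{The volume and the Urysohn width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a geodesic ball with a lower Ricci curvature bound, we bound the volume by explicit powers of the radius and the Urysohn $k$-width, for every $k\geq 2$ and with no non-collapsing assumption. The power is sharp in codimension two, and for all such $k$ in dimension $n\leq 5$. Consequently, on complete manifolds with non-negative Ricci curvature and $n\leq 5$, finite $k$-width forces volume growth of order at most $k$. For every $n\geq 7$ we construct a counterexample with $k=n-2$.
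\\[3mm]
Mathematics Subject Classification: 53C20, 53C21, 53C23.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A collapsed Riemannian manifold has several scales, and its widths are meant to measure them. For a metric space $X$, the Urysohn $k$-width is
\[
\W_k(X)=\inf_{f}\sup_{y}\ \mathrm{diam}(f^{-1}(y)),
\]
where $f$ runs over continuous maps from $X$ to polyhedra of dimension at most $k$. Subsets of a manifold always carry the restricted distance.

For closed $M^n$ with non-negative sectional curvature, Perelman \cite{Per} proved Gromov's conjecture \cite{Gro} that the volume is comparable to $\prod_{k=0}^{n-1}\W_k(M^n)$. Much less is known for Ricci curvature. Xu \cite{Xu} asked for an analytic description of the scales of a geodesic ball with $Rc\geq 0$. For a ball with mean convex boundary, he bounded from above the width $\W\geq \W_1$, defined by real-valued Lipschitz functions, in terms of the first Dirichlet eigenvalue.

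This paper concerns the remaining scales $\W_2,\dots,\W_{n-1}$, and bounds them from below. Our motivation is the following question, stated by Zhu \cite[Question 1.3(a)]{Zhu}, who credits it to S.~Sun and G.~Wei.

\begin{question}\label{q}
Assume $M^n$ is complete with $Rc\geq 0$ and $\W_k(M^n)<\infty$. Is there $C>0$ such that $\sup_{x}V(B_x(R))\leq CR^k$ for all $R\geq 1$?
\end{question}

The case $k=n-2$ is of special interest. It compares the conclusions of Gromov's two conjectures on positive scalar curvature, one about width and one about volume growth (for the recent proofs of the latter, see \cite{Ant}, \cite{Ge} and \cite{KZ}).

Zhu \cite{Zhu} showed that the answer is positive for $k=1$, for $k=n-1$, and when the volumes of unit balls have a positive lower bound. He gave counterexamples for $10\leq k\leq n-2$. All cases with $2\leq k\leq 9$ and $n\geq k+2$ were left open, including codimension two for $4\leq n\leq 11$.

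For $2\leq k\leq n-1$ we put
\[
\alpha=\alpha(n,k)=\max\Big\{k,\ n-1-\frac{2}{k-1}\Big\}.
\]
The main result is a local inequality, which holds however collapsed the ball is.

\begin{theorem}\label{thm main}
There is $C(n)>0$ such that for any complete $M^n$ with $Rc\geq -R^{-2}$, any $p\in M^n$ and $2\leq k\leq n-1$, we have
\begin{equation}\label{main ineq}
V(B_p(R))\leq C(n)\cdot \W_k(B_p(R))^{\,n-\alpha}\cdot R^{\alpha}.
\end{equation}
If $k\geq n-2$ or $n\leq 5$, then $\alpha$ cannot be replaced by a smaller number, even for closed manifolds with $Rc\geq 0$.
\end{theorem}

For $n\leq 5$ we have $\alpha=k$. Together with the case $k=1$ in \cite[Theorem 1.9]{Zhu}, this gives the following.

\begin{cor}\label{cor low dim}
The answer to Question \ref{q} is positive for $n\leq 5$ and $1\leq k\leq n-1$.
\end{cor}

By the sharpness in Theorem \ref{thm main}, the scale invariant bound $V(B_p(R))\leq C(n)\W_{n-2}^2R^{n-2}$ fails for every $n\geq 6$. A counterexample to Question \ref{q} requires more, because a single manifold must have bounded width at all scales.

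\begin{theorem}\label{thm example}
For every $n\geq 7$ there are $c>0$ and a complete $M^n$ with $Rc>0$ and $\W_{n-2}(M^n)<\infty$, such that
\[
\sup_xV(B_x(R))\geq cR^{\,n-2+\frac{1}{10}}\qquad\text{for all }R\geq 1.
\]
\end{theorem}

\begin{remark}
Taking products with flat tori, we get a negative answer for all $5\leq k\leq n-2$. Thus Question \ref{q} is settled in codimension two except for $n=6$, and it stays open only for $k\in\{2,3,4\}$ with $n\geq 6$. We do not know whether $\alpha$ is sharp when $n\geq 6$ and $k\leq n-3$.
\end{remark}

Perelman's upper bound for the volume fails under $Rc>0$ when $n\geq 4$, by \cite[Theorem 1.6]{Zhu}. Theorem \ref{thm main} gives a substitute, which involves the width $\W$ of \cite{Xu}.

\begin{cor}\label{cor three scales}
Under the assumptions of Theorem \ref{thm main}, the ball $B=B_p(R)$ satisfies
\[
V(B)\leq C(n)\cdot R\cdot \W(B)^{\alpha-1}\cdot \W_k(B)^{n-\alpha}.
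\]
\end{cor}

We now outline the proof. To bound $\W_k$ from below, one needs a continuous $(k+1)$-cube whose opposite faces are far apart. Gromov-Hausdorff closeness to a Euclidean ball does not provide one, since the collapsed fibers may be capped off along a dense set of tiny holes. The point is that every hole costs a definite amount of the Hessian integral of a harmonic splitting map.

In Section \ref{sec splitting} we show that a ball of large volume contains an almost Euclidean ball of dimension greater than $\alpha$. Then we build the cube in two ways. Section \ref{sec flow} uses gradient flows, and allows fibers of any dimension. Section \ref{sec circle} treats circle fibers, and it is where the sharp power appears. There we find a $(k+1)$-plane containing no critical value of the splitting map, and take a section over it. These results are combined in Section \ref{sec main}. The examples are in Section \ref{sec examples}.

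\section{Splitting maps and the volume ratio}\label{sec splitting}

All manifolds are complete, connected and without boundary, and $V(x,r)=V(B_x(r))$. For a map $u=(u^1,\dots,u^d)$ we write $G=(\langle\nabla u^a,\nabla u^b\rangle)$. We fix a large constant $A=A(n)$, which bounds the gradients of all splitting maps below.

In Sections \ref{sec splitting}--\ref{sec main} we work with sequences of $n$-manifolds. We omit the index and pass to subsequences without comment. The symbols $\to$ and $o(\cdot)$ refer to this index, and the constants $c,C>0$ do not depend on it. The \emph{limit at $(x,s)$} is the pointed measured Gromov-Hausdorff limit of $(M,s^{-1}d,x,V/V(x,s))$.

\begin{definition}
Assume $s^2Rc\geq -o(1)$. A sequence of harmonic maps $u:B_x(Ls)\to\R^d$, with $L\to\infty$ and $|\nabla u|\leq A$, is \emph{splitting at $(x,s)$} if for every fixed $L'$,
\[
\fint_{B_x(L's)}\big(|G-I|+s^2|\nabla^2u|^2\big)\to 0 .
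\]
\end{definition}

We use the following known results. In (K2) and (K3) we assume $s^2Rc\geq -o(1)$.
\begin{enumerate}
\item[(K1)] Under a uniform lower Ricci bound, almost every point of a limit has a tangent cone $\R^d$ with $0\leq d\leq n$ \cite{CC2}.
\item[(K2)] A limit containing a line splits as a metric measure space. If the limit at $(x,s)$ is $\R^d$, there is a splitting sequence $u$ such that $s^{-1}(u-u(x))$ converges to the identity \cite{CC1}, \cite{CC2}. Conversely, if $u$ is splitting at $(x,s)$, then the limit is $\R^d\times Y$ and $s^{-1}(u-u(x))$ converges to the projection \cite[Lemma 2.1]{KW}.
\item[(K3)] If the limit is $\R^{n-1}\times Y$ and $Y$ is not a point, then $V(x,s)\geq cs^n$, the volume converges, and $Y$ is a circle or a line. Indeed $Y$ is a one-dimensional manifold \cite{Gig}, \cite{KL}, and a limit of dimension $n$ is non-collapsed and has no boundary \cite{CC2}. In this case, for $r=o(s)$ we have $V(x,r)/r^n\to\omega_n$, and the limit at $(x,r)$ is $\R^n$ \cite{Col}.
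\item[(K4)] There is $\delta_0(n)>0$ such that if $r^2Rc\geq-\delta_0$ and $V(x,r)\geq(1-\delta_0)\omega_nr^n$, then $B_x(t)$ is contractible in $B_x(2t)$ for $t\leq\delta_0r$ \cite[Appendix 1]{CC2}.
\item[(K5)] If a continuous map from a $(k+1)$-cube to $X$ sends each pair of opposite faces to sets at distance at least $w$, then $\W_k(X)\geq w$. This is Lebesgue's covering lemma, see \cite[Lemma 2.1]{Zhu}.
\end{enumerate}

\subsection{The volume ratio across scales}

The first lemma carries a volume lower bound to small scales with no loss in the power.

\begin{lemma}\label{lem volume}
Assume $Rc\geq-1$, and $u:B_x(8)\to\R^d$ is harmonic with $d\leq n$, $u(x)=0$ and $|\nabla u|\leq A$. Put
\[
E_u(r)=r\Big(\fint_{B_x(r)}|\nabla^2u|^2\Big)^{\frac12},\qquad D_u(r)=\fint_{B_x(8)}|G-I|+\int_r^8E_u(t)\frac{dt}{t}.
\]
\begin{enumerate}
\item For $r\leq4$ we have $\fint_{B_x(r)}|G-I|\leq C(n)D_u(r)$.
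\item There are $\delta_1(n),c_1(n)>0$ with the following property. If $D_u(r_0)\leq\delta_1$, and $|u(y)|\geq\frac12d(x,y)$ whenever $r_0<d(x,y)\leq4$, then
\[
V(x,r)\geq c_1r^dV(x,1)\qquad\text{for }r_0\leq r\leq1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step (1)}. Let $t_l=2^{-l}$, and let $P_l$ be the average of $G$ on $B_x(4t_l)$. Since $|\nabla G|\leq C|\nabla^2u|$, the Poincar\'e inequality \cite{Bus} and volume doubling give
\begin{equation}\label{poincare}
\fint_{B_x(4t_l)}|G-P_l|+|P_{l+1}-P_l|\leq Ce_l,\qquad e_l:=\int_{4t_l}^{8t_l}E_u(t)\frac{dt}{t}.
\end{equation}
Summing over $l$ proves (1).

\textbf{Step (2)}. Let $\varphi\geq0$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $r_0\leq r\leq1$ and a symmetric matrix $P$ with $|P-I|\leq\frac1{10}$, define
\[
w=r^{-2}\langle P^{-1}u,u\rangle,\qquad f(r,P)=r^{-d}\int_{B_x(4)}\varphi(w).
\]
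The integrand vanishes outside $B_x(3r)$ and equals $1$ on $B_x(\frac{r}{2A})$. So $f(r,P)$ is comparable to $r^{-d}V(x,r)$, and $|\partial_P\log f|\leq C$.

Let $\Phi(t)=-\int_t^\infty\varphi$. Because $u$ is harmonic,
\[
\tfrac12r^2\Delta\Phi(w)=d\cdot\varphi(w)+2w\varphi'(w)+O(|G-P|)\cdot 1_{B_x(3r)} .
\]
The left side has integral zero, and $r\partial_r(r^{-d}\varphi(w))=-r^{-d}(d\cdot\varphi(w)+2w\varphi'(w))$. Hence
\[
|r\partial_r\log f|\leq C\fint_{B_x(3r)}|G-P|.
\]
For small $\delta_1$, every $P_l$ with $t_l\geq r_0$ is within $\frac1{10}$ of $I$. By (\ref{poincare}), $\log f$ changes by at most $Ce_l$ as we pass from $(t_l,P_l)$ to $(t_{l+1},P_l)$ and then to $(t_{l+1},P_{l+1})$. We stop when the radius reaches $r$. The total change is at most $C\delta_1$, and (2) follows.
\end{proof}

For a map $u$ considered at scale $s$, let $a(y)$ be the largest $r\in[0,4s]$ for which some $z$ satisfies
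\[
d(y,z)=r,\qquad |u(z)-u(y)|\leq \tfrac r2 .
\]
It measures the size of the fiber of $u$ through $y$.

\begin{lemma}\label{lem good}
Assume the limit at $(x,s)$ is $\R^d$ with $d<n$, and $u$ is an $\R^d$-valued splitting sequence at $(x,s)$. Then any subsets of $B_x(s)$ of volume at least $cV(x,s)$ contain points $y$ with
\begin{equation}\label{good}
\sup_{r\leq8s}\fint_{B_y(r)}|\nabla^2u|^2=o(s^{-2}).
\end{equation}
For such $y$ and $a=a(y)$, the following hold.
\begin{enumerate}
\item $u$ is splitting at $(y,r)$ for every sequence $r\leq s$.
\item $0<a=o(s)$, and the limit at $(y,a)$ is $\R^d\times Y$, where $Y$ is not a point. Every Euclidean tangent cone of this limit has dimension greater than $d$.
\item $r^{-d}V(y,r)\geq cs^{-d}V(x,s)$ for $a\leq r\leq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weak type inequality for the maximal function gives (\ref{good}). Rescale so that $s=1$. Then $D_u(0)\to0$ at $y$, and Lemma \ref{lem volume} gives (1) and (3).

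We have $a>0$ because $du(y)$ has a kernel, and $a\to0$ because $u$ converges to an isometry. By (1) and (K2), the limit at $(y,a)$ is $\R^d\times Y$. The point $z$ in the definition of $a$ shows that the geodesic space $Y$ is not a point. So every tangent cone contains $\R^d\times[0,\infty)$.
\end{proof}

\subsection{The existence of almost Euclidean balls}

The next argument follows the rescaling method of Kapovitch and Wilking \cite{KW}, as adapted to volume growth by Antonelli \cite{Ant}. The device of carrying a set $F$ along is taken from Hu, Huang and Liu \cite[Theorem 2.1]{HHL}. Lemma \ref{lem volume} replaces their packing argument.

\begin{prop}\label{prop rank}
Let $0\leq\beta<n$. Assume $Rc\geq-1$, the sets $F\subseteq B_p(1)$ satisfy $V(F)\geq cV(p,1)$, and the numbers $v>0$ satisfy $V(p,1)/v\to\infty$. Then there are $x\in F$ and $s\to0$ such that
\begin{equation}\label{large}
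\frac{V(x,s)}{vs^\beta}\to\infty
\end{equation}
and the limit at $(x,s)$ is $\R^d$ with $d>\beta$.
\end{prop}

\begin{proof}
\textbf{Step (1)}. Call a sequence $(x,s)$ with $s\leq1$ admissible if (\ref{large}) holds and $V(F\cap B_x(s))\geq c'V(x,s)$ for some $c'>0$. For example, $(p,1)$ is admissible.

For an admissible sequence, the normalized volume restricted to $F$ converges to a non-zero measure dominated by the limit measure. By (K1), its density has a Lebesgue point at which it is positive and at which some tangent cone is Euclidean. Let $z$ converge to this point, and let $t\to0$ slowly enough along scales realizing the cone. Then $(z,ts)$ is admissible, and the limit at $(z,ts)$ is this cone.

\textbf{Step (2)}. Among admissible sequences with $s\to0$ and Euclidean limit $\R^d$, choose one with $d$ maximal. Suppose $d\leq\beta$.

Consider the points $y\in F\cap B_x(s)$ with $V(F\cap B_y(r))<bV(y,r)$ for some $r\leq s$. By the Vitali lemma for the balls $B_y(\frac r5)$, they have volume at most $CbV(x,s)$. For a small constant $b$, we can therefore choose $y\in F\cap B_x(s)$ outside this set and satisfying (\ref{good}).

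By Lemma \ref{lem good}(3) and $d\leq\beta$, the sequence $(y,a(y))$ is admissible. Step (1) and Lemma \ref{lem good}(2) now contradict the maximality of $d$. So $d>\beta$. Finally we replace $x$ by a point of $F\cap B_x(s)$.
\end{proof}

\section{The width estimate by gradient flows}\label{sec flow}

In this section and the next, $c_0=c_0(n)>0$ is a small constant, and the conclusions hold for large index. Gradient flows were used to compare small balls by Colding and Naber \cite{CoN} and in \cite{KW}. Here we control a whole grid of flow lines at once.

\begin{prop}\label{prop flow}
Assume $u$ is an $\R^{k+1}$-valued splitting sequence at $(p,1)$, and
\[
\fint_{B_p(1)}|\nabla^2u|^2=o\big(V(p,1)^k\big).
\]
Then $\W_k(B_p(1))\geq c_0$.
\end{prop}

\begin{proof}
\textbf{Step (1)}. After a linear change converging to the identity, $G$ has average $I$ on $B_p(1)$. By the Poincar\'e inequality, we can choose $r=o(V(p,1))$ such that
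\begin{equation}\label{flow small}
\mathcal E:=\int_{B_p(1)}\big(|G-I|^2+|\nabla^2u|^2\big)=o(r^k)\,V(p,1).
\end{equation}
Let $T=\frac{1}{8nA}$, and let $\delta=\delta(n)>0$ be small. The flow $\phi^a_t$ of $\nabla u^a$ preserves volume. We call $x\in B_p(\frac12)$ \emph{stable} if the following hold for every $a$.
\begin{enumerate}
\item[(i)] $\int_0^T|G-I|(\phi^a_tx)\,dt\leq\delta$.
\item[(ii)] For all $y\in B_x(r)$ outside a set of volume $\delta^{n+1}r^n$, we have
\[
\sup_{0\leq t\leq T}|d(\phi_t^ax,\phi_t^ay)-d(x,y)|\leq\delta r.
\]
\end{enumerate}

We claim that the unstable points have volume at most $C(n,\delta)\mathcal E$. For (i), this is Chebyshev's inequality. For (ii), let $\gamma_t$ be the segment from $\phi^a_tx$ to $\phi^a_ty$, which is unique for almost every $(x,y,t)$. If the pair $(x,y)$ violates the inequality, the first variation formula and the Cauchy-Schwarz inequality give
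\[
\delta^2r^2\leq2rT\int_0^T1_{\{\mathrm{length}(\gamma_t)\leq2r\}}\int_{\gamma_t}|\nabla^2u|^2\,dt .
\]
Integrate over $(x,y)$, and use the invariance of volume. Then apply the segment inequality \cite[Theorem 2.11]{CC1} on a cover by balls of radius $3r$ with bounded overlap. The violating pairs have measure at most $C\delta^{-2}r^n\mathcal E$, which proves the claim.

\textbf{Step (2)}. Divide $[0,T]^{k+1}$ into equal cubes with side in $[\frac12\delta r,\delta r]$. For a vertex $t$ and $x\in B_p(\frac14)$, put
\[
\Phi_x(t)=\phi^{k+1}_{t_{k+1}}\circ\cdots\circ\phi^1_{t_1}(x).
\]
Let $F$ be the set of $x$ such that $\Phi_x(t)$ is stable for all vertices with $t_{k+1}=0$. There are at most $C(n,\delta)r^{-k}$ such vertices. So $V(F)=(1-o(1))V(p,\frac14)$ by (\ref{flow small}).

Apply Proposition \ref{prop rank} with $\beta=n-1$ and $v=r$. We get $x\in F$ and $s$ such that the limit at $(x,s)$ is $\R^n$, and $s/r\to\infty$ by (\ref{large}). By (K3), $V(x,r)/r^n\to\omega_n$. We fix this $x$ and write $\Phi=\Phi_x$.

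\textbf{Step (3)}. In this step $C$ does not depend on $\delta$. If $z$ is stable, (ii) gives
\[
V(\phi^a_tz,(1+\delta)r)\geq V(z,r)-\delta^{n+1}r^n .
\]
Using this and volume comparison $k+1$ times, we get $V(\Phi(t),r)\geq(1-C\delta)\omega_nr^n$ at every vertex.

Let $z,z'$ be stable images of vertices with $d(z,z')\leq\frac r2$. Since $V(z,\delta r)>2\delta^{n+1}r^n$, some $y\in B_z(\delta r)$ satisfies the inequality in (ii) for both $z$ and $z'$. Hence
\[
d(\phi^a_tz,\phi^a_tz')\leq d(z,z')+4\delta r .
\]
Therefore adjacent vertices have images at distance at most $C\delta r$. By (K4), we can extend $\Phi$, one skeleton at a time, to a continuous map $[0,T]^{k+1}\to B_p(1)$ under which each small cube has image of diameter at most $C\delta r$.

By (i), $|u(\Phi(t))-u(x)-t|\leq C\delta$ at the vertices, and hence on the whole cube. For small $\delta$, the images of opposite faces have distance at least $\frac{T}{2A}$. Now apply (K5).
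\end{proof}

\section{The width estimate for circle fibers}\label{sec circle}

For splitting maps of rank $n-1$, the power $k$ in Proposition \ref{prop flow} improves to $k-1$. We allow one component to have a larger Hessian than the others, which is needed for $k=2$.

\begin{prop}\label{prop circle}
Let $2\leq k\leq n-2$. Assume $U=(u,v)$ is splitting at $(p,1)$, where $u$ has $n-2$ components and $v$ has one. Assume $\epsilon:=V(p,1)\to0$, and
\[
\fint_{B_p(10)}|\nabla^2u|^2\leq\sigma_1^2,\qquad\fint_{B_p(10)}|\nabla^2U|^2\leq\sigma_2^2,
\]
where $0<\sigma_1\leq\sigma_2\to0$ and $\sigma_1\sigma_2=o(\epsilon^{k-1})$. Then $\W_k(B_p(1))\geq c_0$.
\end{prop}

\begin{remark}
Choosing a slice which is good at all its points is in the spirit of the slicing theorem of Cheeger and Naber \cite{ChN}. The almost surjectivity in Step (1) goes back to \cite{CCT}. Step (4) is a collapsed analogue of the non-degeneracy of harmonic charts in \cite{CJN}.
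\end{remark}

\begin{proof}
Put $m=n-1$ and $j=m-k-1\geq0$, and assume $U(p)=0$. Since $\epsilon\to0$, (K2) and (K3) show that the limit at $(p,1)$ is $\R^m$ and that $U$ converges to an isometry. Let
\[
T=\frac1{8\sqrt m},\qquad Q=(-T,T)^m,\qquad\Omega=U^{-1}(Q)\cap B_p(1).
\]
Then $\Omega\subseteq B_p(\frac14)$, and $U:\Omega\to Q$ is proper. We also write $U=(U',U'')\in\R^{k+1}\times\R^j$.

\textbf{Step (1)}. We choose the slice. Let $\mu$ be the push-forward by $U$ of $\epsilon^{-1}\det G\,dV$ on $\Omega$, so that $\mu(Q)\geq c$. Let $G^\#$ be the cofactor matrix of $G$. For $\varphi\in C_c^\infty(Q)$, integration by parts gives
\[
\Big|\int\partial_a\varphi\,d\mu\Big|=\frac1\epsilon\Big|\int_\Omega\sum_bG^\#_{ab}\langle\nabla(\varphi\circ U),\nabla U^b\rangle\Big|\leq C\sigma_2\sup|\varphi| .
\]
So $\mu$ has a density whose total variation is $o(1)$. By the Poincar\'e inequality on $Q$, this density vanishes only on a set of measure $o(1)$. Hence $|Q\setminus U(\Omega)|\to0$.

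Let $\nu$ be the push-forward by $U''$ of
\[
\epsilon^{-1}\big(\sigma_1^{-2}|\nabla^2u|^2+\sigma_2^{-2}|\nabla^2U|^2\big)\,dV\quad\text{on }B_p(10).
\]
Its mass is at most $C$. By the maximal inequality in $\R^j$, there is $z\in(-T,T)^j$ such that $\nu(B_z(r))\leq Cr^j$ for all $r$, and
\[
N:=\Omega\cap\{U''=z\}\neq\emptyset .
\]
If $j=0$, we simply take $N=\Omega$.

Consider any sequence of points $x\in N$, and put $\ell(r)=V(x,r)/(\epsilon r^m)$. Note $\ell(1)\geq c$. Since $U''$ is $A$-Lipschitz, the quantities of Lemma \ref{lem volume} at $x$ satisfy
\begin{equation}\label{slice}
E_U(r)^2\leq C\frac{\sigma_2^2\,r^{1-k}}{\ell(r)},\qquad E_u(r)^2\leq C\frac{\sigma_1^2\,r^{1-k}}{\ell(r)},\qquad0<r\leq8 .
\end{equation}

We call a limit \emph{flat} if it is $\R^m$, $\R^n$, or the product of $\R^m$ with a circle. Its measure is then a multiple of the Riemannian volume. In Steps (2) and (3) we prove:
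\begin{equation}\label{flat}
\text{for every sequence }r\to0,\text{ the limit at }(x,r)\text{ is flat.}
\end{equation}
By (K3), a limit is flat as soon as it splits off $\R^m$. Also, if the limit at one scale is flat and is not $\R^m$, then the limits at all smaller scales are flat.

\textbf{Step (2)}. Define $\tau$ and $r_1$ by
\[
\tau=\max\{\sigma_2,\ \sigma_1\sigma_2\epsilon^{1-k}\},\qquad r_1^{k-1}=\frac{\sigma_2^2}{\tau}.
\]
Both tend to $0$. Let $a=a(x)$ be defined by $U$ at scale $1$, and let $r_0=\max\{a,r_1\}\to0$.

Suppose $\ell\geq\frac12c_1\ell(1)$ on $[r,1]$ for some $r\geq r_0$. Then (\ref{slice}) gives $D_U(r)\leq o(1)+C\sqrt\tau$, and Lemma \ref{lem volume} improves the bound to $\ell\geq c_1\ell(1)$ on $[r,1]$. By continuity we obtain
\begin{equation}\label{upper scales}
\ell\geq c\ \text{ on }[r_0,1],\qquad D_U(r_0)\to0 .
\end{equation}
Hence $U$ is splitting at $(x,r)$ for $r_0\leq r\to0$, and (\ref{flat}) holds for these scales.

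If the limit at $(x,r_0)$ is not $\R^m$, then (\ref{flat}) is proved. This is the case when $r_0=a$. So we can assume that $r_0=r_1$ and that the limit at $(x,r_1)$ is $\R^m$.

\textbf{Step (3)}. Below the scale $r_1$ we only use $u$. Call $r$ a $\delta$-Euclidean scale if $B_x(r/\delta)$ has pointed Gromov-Hausdorff distance less than $\delta r$ from the ball of the same radius in $\R^m$. By compactness and (K2), we can fix $\delta=\delta(n)$ with two properties.
\begin{enumerate}
\item[(a)] If $r$ is $\delta$-Euclidean and $r^2Rc\geq-\delta$, then $\ell(\frac r2)\geq2^{-\frac13}\ell(r)$.
\item[(b)] If $s$ is a $2\delta$-Euclidean scale of a limit $\R^{m-1}\times Y$, then the ball of radius $10s$ in $Y$ is $\frac s{100}$-close to $[-10s,10s]$ in the pointed sense.
\end{enumerate}
Let $r_2$ be the infimum of those $r$ for which all scales in $[r,r_1]$ are $\delta$-Euclidean. Then $r_2>0$ because $M$ has dimension $n$. Moreover $t:=r_1/r_2\to\infty$, and the limit at $(x,r_2)$ is not $\R^m$.

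By (a) and (\ref{upper scales}), $\ell(r)\geq c(r/r_1)^{\frac13}$ on $[r_2,r_1]$. Bishop's inequality gives $\epsilon\ell(r_2)\leq Cr_2$, so $\epsilon/r_2\leq Ct^{\frac13}$. The definitions of $\tau$ and $r_1$ give $\sigma_1^2\leq\tau\epsilon^{2(k-1)}r_1^{1-k}$. From (\ref{slice}) we now get
\[
\Big(\int_{r_2}^{r_1}E_u(r)\frac{dr}r\Big)^2\leq C\sigma_1^2r_2^{1-k}t^{\frac13}\leq C\tau\Big(\frac{\epsilon}{r_2}\Big)^{2(k-1)}t^{\frac43-k}\leq C\tau\,t^{\frac{2-k}3}\to0 .
\]
Hence $D_u(r_2)\to0$, and $u$ is splitting at $(x,r)$ for every sequence $r\in[r_2,r_1]$.

If $r/r_1$ does not tend to $0$, the limit at $(x,r)$ is $\R^m$. Otherwise it is $\R^{m-1}\times Y$, and (b) applies to all $s\geq1$. So each annulus of radii $\frac s2$ and $2s$ in $Y$ consists of two non-empty parts at distance at least $\frac s2$. These partitions agree on the overlaps of consecutive dyadic annuli. Thus $Y$ has at least two ends and contains a line, and the limit splits off $\R^m$.

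In particular the limit at $(x,r_2)$ is flat. Since it is not $\R^m$, we get (\ref{flat}).

\textbf{Step (4)}. We show that $dU$ has rank $m$ at every point of $N$. If not, there are $x\in N$ and unit vectors $\xi$ such that $f=\langle\xi,U-U(x)\rangle$ has $\nabla f(x)=0$. On each manifold, the function
\[
S(r)=r^{-\frac32}\sup_{B_x(r)}|f|
\]
tends to $0$ with $r$. So it attains its maximum over $(0,1]$ at some $r$. We have $S(s)\leq As^{-\frac12}$, and $S(s)\to s^{-\frac12}$ for each fixed $s$. Therefore $r\to0$.

Rescale by $r^{-1}$ and divide $f$ by $\sup_{B_x(r)}|f|$. By the Cheng-Yau gradient estimate and the stability of harmonic functions \cite{AH}, we get a non-zero harmonic function $f_\infty$ on the limit at $(x,r)$, with
\[
|f_\infty|\leq d(x_\infty,\cdot)^{\frac32}\quad\text{everywhere}.
\]
By (\ref{flat}), it lifts to a harmonic function on a Euclidean space. The bound at infinity makes the lift affine, and the bound at $x_\infty$ makes it zero. This is a contradiction.

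\textbf{Step (5)}. By Step (4), $N$ is a non-empty submanifold, and $U':N\to(-T,T)^{k+1}$ is a proper submersion. By Ehresmann's theorem it is a fiber bundle, so it has a section. On $[-\frac T2,\frac T2]^{k+1}$, this section sends opposite faces to sets at distance at least $\frac TA$. Now apply (K5).
\end{proof}

\section{The volume estimate in terms of the width}\label{sec main}

\begin{proof}[Proof of inequality (\ref{main ineq})]
\textbf{Step (1)}. Suppose (\ref{main ineq}) fails for some $n$ and $k$. The width is positive by (K5). After scaling, there is a sequence with $Rc\geq-R^{-2}$ and
\[
\W_k(B_p(R))=\frac{c_0}2,\qquad\frac{V(p,R)}{R^\alpha}\to\infty .
\]
Apply Proposition \ref{prop rank} to the rescaled ball $B_p(R)$, with $F=B_p(\frac R2)$, $\beta=\alpha$ and $v=R^{\alpha-n}$. We get $x\in B_p(\frac R2)$ and $s=o(R)$ such that
\begin{equation}\label{start}
\frac{V(x,s)}{s^\alpha}\to\infty,\qquad\text{and the limit at }(x,s)\text{ is }\R^d\text{ with }d>\alpha .
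\end{equation}
Since $\alpha<n$, Bishop's inequality gives $s\to\infty$. All unit balls below lie in $B_p(R)$. So we have a contradiction once Proposition \ref{prop flow} or Proposition \ref{prop circle} applies to one of them.

If $d=n$, then the limit at $(x,1)$ is $\R^n$ and $V(x,1)\geq c$, so Proposition \ref{prop flow} applies. This settles the case $k=n-1$. From now on $k\leq n-2$.

\textbf{Step (2)}. Assume $d=n-1$. Choose a splitting sequence $U$ at $(x,s)$ and points $y$ as in Lemma \ref{lem good}. We claim that
\begin{equation}\label{unit volume}
V(y,1)\geq c\min\Big\{1,\ \frac{V(x,s)}{s^{n-1}}\Big\}.
\end{equation}
If $a(y)\leq1$, this is Lemma \ref{lem good}(3). If $a(y)\geq1$, then Lemma \ref{lem good}(2), (K3) and volume comparison give $V(y,1)\geq c$.

If $V(y,1)\geq c$, Proposition \ref{prop flow} applies to $k+1$ components of $U$. If $V(y,1)\to0$, we take $\sigma_1=\sigma_2=s^{-1}$. By (\ref{start}), (\ref{unit volume}) and the definition of $\alpha$,
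\[
\frac{V(y,1)^{k-1}}{\sigma_1\sigma_2}\geq c\Big(\frac{V(x,s)}{s^{\,n-1-\frac2{k-1}}}\Big)^{k-1}\to\infty .
\]
So Proposition \ref{prop circle} applies.

\textbf{Step (3)}. Assume $d\leq n-2$. Then $\alpha<n-2$, which forces $k=2$, $n\geq5$, $\alpha=n-3$ and $d=n-2$. Put $\theta=V(x,s)/s^{n-2}$, so that $\theta s\to\infty$. Choose a splitting sequence $u$ at $(x,s)$, points $y$ as in Lemma \ref{lem good}, and $a=a(y)$.

If $a$ is bounded, then $V(y,1)\geq c\theta$ by Lemma \ref{lem good}(3) and doubling. Since $s^{-2}=o(\theta^2)$, Proposition \ref{prop flow} applies to three components of $u$.

Now assume $a\to\infty$. By (K1) and Lemma \ref{lem good}(2), there are $z\in B_y(a)$ and $\eta\to0$ such that, with $b=\eta a$, the limit at $(z,b)$ is $\R^{n-1}$ or $\R^n$. We let $\eta\to0$ so slowly that $b\to\infty$, $\eta^2\theta s\to\infty$, $u$ is splitting at $(z,b)$, and
\[
\fint_{B_z(10b)}|\nabla^2u|^2=o(s^{-2}).
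\]
If the limit is $\R^n$, we conclude as in Step (1).

Otherwise, (K2) gives a splitting sequence of rank $n-1$ at $(z,b)$, whose first $n-2$ components have the same limit as $u$. By the Cheng-Yau estimate, their gradients differ from those of $u$ by $o(1)$. If $v$ is the last component, then $U=(u,v)$ is splitting at $(z,b)$. By the maximal inequality, we choose $y'\in B_z(b)$ with
\[
\sup_{r\leq8b}\fint_{B_{y'}(r)}\big(s^2|\nabla^2u|^2+b^2|\nabla^2U|^2\big)\to0 .
\]
We have $V(z,b)\geq c\eta^nV(y,a)\geq c\eta^2\theta b^{n-2}$. So the proof of (\ref{unit volume}) gives
\[
V(y',1)\geq c\min\{1,\ \eta^2\theta b^{-1}\}.
\]
If $V(y',1)\geq c$, Proposition \ref{prop flow} applies. If $V(y',1)\to0$, Proposition \ref{prop circle} applies with $\sigma_1=s^{-1}$ and $\sigma_2=b^{-1}$, because $V(y',1)/(\sigma_1\sigma_2)\geq c\eta^2\theta s\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor three scales}]
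Put $w=\W(B)$. If $w\geq\frac R{20}$, use (\ref{main ineq}) directly. Otherwise take a Lipschitz function on $B$ whose level sets have diameter at most $2w$. Join its minimum and maximum points on $\overline{B_p(R/2)}$ by two segments through $p$. Every point of $B_p(\frac R2)$ is within $2w$ of this curve. So $B_p(\frac R2)$ is covered by $CR/w$ balls of radius $3w$ contained in $B$. Apply (\ref{main ineq}) to each of them, and use volume doubling.
\end{proof}

\section{The examples in codimension two}\label{sec examples}

In this section $q=n-2\geq2$, and $\zeta$ is a smooth non-increasing function, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. We write $X\asymp Y$ if $cY\leq X\leq CY$.

We use the following observation of Zhu \cite{Zhu}, with simplices in place of his Voronoi cells. Let $B^{q+1}$ have bounded geometry. It has a triangulation whose top simplices have diameter at most $1$ and contain balls of a fixed radius $\ell_0$, depending only on the geometry bounds \cite{Att}. Choose a disk $D^{q+1}$ inside each top simplex. Form $M^n$ from $B\times\Sp^1$ by replacing each $D^{q+1}\times\Sp^1$ with $\Sp^q\times D^2$, which we call a \emph{hole}.

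Then $M$ maps continuously to the complement of the open disks in $B$. This complement retracts, simplex by simplex, onto the $q$-skeleton. Hence
\begin{equation}\label{holes}
\W_{n-2}(M)\leq2\sup\{\text{diameter of the part of }M\text{ over a simplex}\}.
\end{equation}
If finitely many simplices have no hole, we collapse their union to a point. The width is then still finite when the supremum is.

\subsection{The sharpness of the power}

Flat tori with $k$ long sides and $n-k$ sides of length $1$ show that the power in (\ref{main ineq}) cannot be smaller than $k$. This proves the sharpness for $n\leq5$ and for $k=n-1$. The case $k=n-2$ follows from the next proposition, which completes the proof of Theorem \ref{thm main}. Its manifolds are those of Sha and Yang \cite{SY}, as used in \cite{Zhu}. We include a short verification, because we need the precise size of the circle.

\begin{prop}
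For $n\geq4$ and large $R$, there is a closed $M^n$ with $Rc\geq0$ and
\[
\mathrm{diam}(M)\leq CR,\qquad\W_{n-2}(M)\leq C,\qquad V(M)\geq cR^{\,n-1-\frac2{n-3}} .
\]
\end{prop}

\begin{proof}
Let $B$ be the round sphere of curvature $\kappa=R^{-2}$. Put $\ell=\frac12\ell_0$, $\mu=c\kappa$ and $b=\frac{q-1}2\mu$, and define
\[
F(\rho)=1-\kappa\rho^2-\mu\,\zeta(\rho/\ell)\,\rho^{1-q}.
\]
Its zero $\rho_0\in(0,\frac\ell2)$ satisfies $\rho_0\asymp\mu^{\frac1{q-1}}$. In each top simplex we use the metric $ds^2+\rho(s)^2g_{\Sp^q}+\phi(s)^2dt^2$, where $\rho$ is increasing and
\[
\rho'=\sqrt{F(\rho)},\quad\rho(0)=\rho_0,\qquad\phi'=b\,\zeta(\rho/\ell)\rho^{-q},\quad\phi(0)=0 .
\]
It closes smoothly at $s=0$ if $t$ has period $2\pi\rho_0^q/b\asymp R^{-\frac2{n-3}}$. For $\rho\geq\ell$ it is the product of the round metric and a circle.

In the circle direction, $Rc=-(\rho^q\phi')'/(\rho^q\phi)\geq0$. For $\rho\leq\frac\ell2$ we have $\phi-\rho'=\kappa J$, where $J=\int_0^s\rho$. There the other two eigenvalues of $Rc$ are
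\[
q\kappa\Big(1-\frac{bJ}{\rho^{q+1}\phi}\Big)\qquad\text{and}\qquad\kappa\Big(q+\frac{bJ}{\rho^{q+1}\phi}\Big).
\]
Both are non-negative, since $\phi=b\int_0^s\rho^{-q}\geq b\rho^{-q-1}J$. For $\frac\ell2\leq\rho\leq\ell$ we have $\phi=1+O(\kappa)$, and these two eigenvalues are $q\kappa+O(\mu)$. They are positive for small $c$. The three estimates follow from the construction and (\ref{holes}).
\end{proof}

\subsection{A complete manifold with faster volume growth}

On a non-compact manifold the radial Ricci curvature must decay, so we let the circle shrink at infinity. The gradient of its length then creates a gluing error near each hole, which is much larger than the radial Ricci curvature. To absorb it, we first move curvature from the spherical directions into thin radial tubes, and put the holes on their axes.

The background metric is of Nabonnand's type \cite{Nab}. The holes are modeled on the Riemannian Schwarzschild metric, as in Anderson \cite{And}.

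\begin{proof}[Proof of Theorem \ref{thm example}]
Here $q\geq5$.

\textbf{Step (1)}. On $\R^{q+1}\times\Sp^1$ let
\[
g_0=dr^2+g_\top+\phi^2d\theta^2,\qquad g_\top=f^2g_{\Sp^q},\quad f=r(1+r^2)^{-\frac16},\quad\phi=(1+r^2)^{-\frac3{10}} .
\]
The eigenvalues of $Rc(g_0)$ in the radial and circle directions are
\[
\frac{q+\frac35+(\frac{2q}9-\frac{24}{25})r^2}{(1+r^2)^2}\qquad\text{and}\qquad\frac{\frac35(q+1)+(\frac{2q}5-\frac{24}{25})r^2}{(1+r^2)^2}.
\]
In the spherical directions the eigenvalue exceeds $(q-1)(1-f'^2)f^{-2}\geq0$. So $Rc(g_0)>0$, and for $r\geq1$,
\begin{equation}\label{background}
Rc(g_0)\geq c\big(r^{-2}g_0+r^{-\frac43}g_\top\big).
\end{equation}
The base $B=(\R^{q+1},dr^2+g_\top)$ has bounded geometry, and we triangulate it as above.

An \emph{axis of generation $j$} is a radial segment $2^{j-1}\leq r\leq2^{j+2}$. Let $y\in\R^q$ be normal coordinates, centered on the axis, of the sphere of radius $f(2^j)$. The \emph{tube} of the axis is $\{|y|\leq\ell\}$ over the same range of $r$.

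We choose the axes for $j\geq j_0$ inductively. Take a maximal $\frac{\ell_0}{20}$-separated set in this sphere, and move each point by at most $\frac{\ell_0}{100}$ away from the axes of the three previous generations. Only $C(n)$ such axes are near any point. So for a small constant $\ell$, all tubes are disjoint.

In each top simplex far from the origin, we then pick a point $o$ within $\frac{\ell_0}4$ of the center of its inscribed ball. We require that $o$ lies on an axis of generation $j$, with $2^j\leq r(o)\leq2^{j+1}$.

For generation $j$ put
\[
\tau=2^{-j},\qquad\mu=\tau^{\frac{11}{20}}.
\]
We will choose a large constant $\Lambda$, and then $j_0$. The constants $c,C,C_1,C_2$ do not depend on $\Lambda$ or $j$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $j\to\infty$ with $\Lambda$ fixed.

\textbf{Step (2)}. Write $\langle y\rangle=(1+|y|^2)^{\frac12}$, $P=b\langle y\rangle^{\frac13}$ and $H=\langle y\rangle^{-1}$. On flat $\R^q\times\R^2$, the linearized Ricci tensor of $-2Pg_{\R^q}+2Hg_{\R^2}$ is block diagonal, with blocks
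\[
(q-2)\nabla^2P+(\Delta P)g_{\R^q}-2\nabla^2H\qquad\text{and}\qquad-(\Delta H)g_{\R^2}.
\]
Direct computation gives
\[
(q-2)\nabla^2P+(\Delta P)g_{\R^q}\geq\tfrac{q-1}9\,b\langle y\rangle^{-\frac53},\qquad-\Delta H\geq(q-3)\langle y\rangle^{-3},
\]
and $|\nabla^2H|\leq C\langle y\rangle^{-3}$. We fix $b=b(n)$ so that both blocks are at least $c\langle y\rangle^{-3}$.

Let $\chi\geq0$ be smooth, supported in $(\frac12,4)$ and equal to $1$ on $[\frac34,3]$. On each tube put $g_1=g_0+K$, where
\[
K=2\Lambda\tau\mu\,\chi(\tau r)\,\zeta\Big(\frac{|y|}\ell\Big)\Big\{-P\Big(\frac y\mu\Big)g_\top+H\Big(\frac y\mu\Big)(dr^2+\phi^2d\theta^2)\Big\}.
\]
To compute $Rc(g_1)-Rc(g_0)$, use the coordinates $(r,y,\phi(2^j)\theta)$. At a point $(r,y)$, freeze the coefficients of $g_0$ at $(r,0)$. Then $g_0$ differs from the frozen metric by $O(\tau^{\frac43}|y|^2)$, and $\partial g_0$, $\partial^2g_0$ are $O(\tau)$.

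The main term is the linearized Ricci tensor of $K$ for the frozen metric, with only $y$-derivatives taken. On $|y|\leq\frac\ell2$ it is at least
\begin{equation}\label{main term}
c\Lambda\chi\,\frac\tau\mu\,\langle y/\mu\rangle^{-3}.
\end{equation}
On $|y|\geq\frac\ell2$ it is still block diagonal. The spherical block is $O(\tau\mu^{\frac23})=o(\tau^{\frac43})$, and the other block is $O(\tau\mu^2)=o(\tau^2)$. Both are absorbed by (\ref{background}).

For the other terms, note that for $i\leq2$,
\[
|\partial_y^iK|=O\big(\chi\,\tau\mu^{1-i}\langle y/\mu\rangle^{\frac13-i}\big),
\]
and that each $r$-derivative brings a factor $\tau$. So they are bounded by
\[
O\big(\tau^2(\chi+|\chi'|)\langle y/\mu\rangle^{-\frac23}\big)+o(\tau^2).
\]
Since $|\chi'|\leq C\sqrt\chi$, this is absorbed by (\ref{background}), except where $\chi\geq c(\Lambda)$ and $|y|\leq C(\Lambda)\mu$. There it is absorbed by (\ref{main term}), because $\tau^2=o(\tau/\mu)$.

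Hence $Rc(g_1)>0$ for large $j_0$. Where $\chi=1$ and $|y|\leq\frac\ell2$, we have
\begin{equation}\label{tube}
Rc(g_1)\geq c\tau^2+c\Lambda\frac\tau\mu\langle y/\mu\rangle^{-3}.
\end{equation}

\textbf{Step (3)}. We make a hole at $o$. Take affine coordinates $z\in\R^{q+1}$ centered at $o$, and a multiple $t$ of $\theta$, in which $g_1(o)$ is the Euclidean metric $g_E$. Put $\rho=|z|$, and for a tensor $h$ let
\[
\|h\|=|h|+\rho|\partial h|+\rho^2|\partial^2h|.
\]
Write $g_1=g_E+h_1$. Since $\partial_yK=0$ on the axis, Taylor's formula gives
\[
\|h_1\|\leq C\tau\rho+O(\tau\rho^2/\mu)\qquad\text{for }\rho\leq\tfrac\ell4 .
\]

The Schwarzschild metric
\[
g_S=F\,dt^2+F^{-1}d\rho^2+\rho^2g_{\Sp^q},\qquad F=1-(\lambda/\rho)^{q-1},\quad\rho\geq\lambda,
\]
is smooth and Ricci flat when $t$ has period $\frac{4\pi\lambda}{q-1}$. This determines $\lambda\asymp\tau^{\frac35}=o(\mu)$. For $\rho\geq2\lambda$ we have $g_S=g_E+h_S$ with $\|h_S\|\leq C(\lambda/\rho)^{q-1}$. Define $g_2=g_S$ for $\rho\leq2\lambda$, and
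\[
g_2=g_E+\zeta\Big(\frac{4\rho}\ell\Big)h_S+\Big(1-\zeta\Big(\frac\rho{4\lambda}\Big)\Big)h_1\qquad\text{for }2\lambda\leq\rho\leq\tfrac\ell4 .
\]
It extends smoothly by $g_1$.

For $\rho\leq4\lambda$ we have $|Rc(g_2)|\leq C\tau/\rho$. For $\rho\geq4\lambda$, expanding the Ricci tensor and using $\lambda=o(\mu)$, we get
\[
|Rc(g_2)-Rc(g_1)|\leq C\rho^{-2}\|h_S\|\,\|h_1\|+C\lambda^{q-1}\leq C\tau\lambda^2\rho^{-3}+C\tau^{\frac{12}5}.
\]
Together with (\ref{tube}), this gives
\begin{equation}\label{before conformal}
Rc(g_2)\geq-\frac{C_1\tau}\rho\ \ \text{for }\rho\leq\frac\mu2,\qquad Rc(g_2)\geq\frac{c\Lambda\tau\mu^2}{\rho^3}\ \ \text{for }\frac\mu2\leq\rho\leq\frac\ell4 .
\end{equation}

\textbf{Step (4)}. For $g_S$ the function $\rho$ is smooth and convex, and
\[
\Delta\rho=F'+\frac{qF}\rho\geq\frac{q-1}\rho .
\]
On $\rho\leq\mu$, its Hessian for $g_2$ differs from that for $g_S$ by $o(\rho^{-1})$. Put $g=e^{-2\psi}g_2$, where $\psi=C_2\tau\rho\,\zeta(\rho/\mu)$. Then
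\[
Rc(g)=Rc(g_2)+(n-2)\nabla^2\psi+(\Delta\psi)g_2+O(\tau^2).
\]
The added terms are at least $C_2\tau/\rho$ for $\rho\leq\frac\mu2$, and at least $-CC_2\tau/\mu$ for $\frac\mu2\leq\rho\leq\mu$. We choose $C_2>C_1$, then $\Lambda$ large, and finally $j_0$ large. By (\ref{before conformal}), $Rc(g)>0$.

Doing this at every point $o$, we obtain a complete manifold $(M^n,g)$ with $Rc>0$. Outside the small sets $\{\rho\leq2\lambda\}$, the metrics $g$ and $g_0$ are uniformly equivalent. So the parts of $M$ over the simplices have bounded diameter, and $\W_{n-2}(M)<\infty$ by (\ref{holes}) and the remark following it.

For large $R$, take $x$ with $r(x)=R^{\frac32}$. Near $x$ we have $f\asymp R$ and $\phi\asymp R^{-\frac9{10}}$. The ball $B_x(R)$ contains the part of $M$ over a ball of radius $cR$ in $B$. Therefore
\[
V(B_x(R))\geq cR^{\,n-1}\cdot R^{-\frac9{10}}=cR^{\,n-2+\frac1{10}} .
\]
After decreasing $c$, the estimate for $\sup_xV(B_x(R))$ holds for all $R\geq1$.
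\end{proof}

\end{document}
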